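# Thermalization and its breakdown in an isolated system with three-wave mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical solutions of a self-consistent master equation have suggested that an isolated ladder of qubits or oscillators thermalizes under any non-vanishing three-wave coupling. We prove this for the master equation, with exponential convergence from arbitrary initial states. We then follow the exact unitary evolution of oscillators with equal resonant couplings and find that it does not thermalize. A single quantum of large energy $E$ spreads into the long-time distribution $\bar n_k\simeq E/[(k^2-1/4)\ln E]$ instead of the Bose–Einstein one, and the lowest oscillator is empty half of the time. Conserved few-body moments also exclude the Gibbs state for every high-energy Fock state with one excited oscillator. A signature of the effect appears already with four modes.

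---

*Introduction:* Whether an isolated quantum system can serve as its own heat bath can now be tested in superconducting circuits. Three-wave mixing is a natural mechanism, because it lets one quantum split into many. It has been associated with thermalization [1,2], localization [3] and Hilbert-space fragmentation [4].

Pekola and Karimi [1] treat each element of such a system as weakly coupled to all the others. Their numerical solutions approach the Gibbs state, and they conjecture that this holds for any non-vanishing all-to-all coupling. For the mean occupations of bosons with strictly positive initial data, convergence follows from a theorem of Craciun and Tran [5].

Here we first prove the conjecture for the level populations of oscillators and the full density matrices of two-level qubits. We then remove the master-equation approximation for oscillators with equal couplings, the principal example of Ref. [1]. Our main results are the exact long-time distribution after the decay of one quantum, and the absence of thermalization for the whole family of oscillator initial states used there.

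*Model:* We take $N$ elements with frequencies $\Omega_k=k\Delta\Omega$ and set $\hbar=\Delta\Omega=1$, so that

$$H=H_0+\sum_{p,q,r}\big(M_{pqr}a_p^\dagger a_qa_r+{\rm h.c.}\big),\qquad H_0=\sum_{k=1}^Nk\,\hat n_k. \tag{1}$$

Here $\hat n_k=a_k^\dagger a_k$ and $M_{pqr}=M_{prq}$. Write $\nu_j=\langle a_j^\dagger a_j\rangle$ and $\tilde\nu_j=\langle a_ja_j^\dagger\rangle=1\pm\nu_j$. The upper sign refers to oscillators, taken harmonic, and the lower one to qubits. Reading the energy delta functions as Kronecker symbols, the excitation and decay rates of Ref. [1] are

$$\begin{aligned}U_j&=\sum_{k+l=j}w_{kl}\,\nu_k\nu_l+2\sum_{l\le N-j}w_{jl}\,\nu_{j+l}\tilde\nu_l,\\ D_j&=\sum_{k+l=j}w_{kl}\,\tilde\nu_k\tilde\nu_l+2\sum_{l\le N-j}w_{jl}\,\tilde\nu_{j+l}\nu_l,\end{aligned}\tag{2}$$

with $w_{kl}=4\pi|M_{k+l,k,l}|^2$. As in Ref. [1], the terms $k=l$ are included. An oscillator on level $n$ moves up at rate $(n+1)U_j$ and down at rate $nD_j$. A qubit moves up and down at rates $U_j$ and $D_j$, and its coherence decays at rate $(U_j+D_j)/2$. The energy $E=\sum_kk\nu_k$ is conserved.

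**Result 1.** *Let $N\ge2$ and $w_{kl}>0$ whenever $k+l\le N$. Take any initial state with $0<E<\infty$ for oscillators, or $0<E<N(N+1)/2$ for qubits. Under the master equation, all level populations converge exponentially to their Gibbs values, and all qubit coherences decay exponentially. The inverse temperature is the unique solution of $\sum_kk/(e^{\beta k}\mp1)=E$, with $\beta>0$ for oscillators.*

The proof is in the End Matter. For oscillators with $N\ge E\gg1$, the temperature is $T=1/\beta\simeq\sqrt{6E}/\pi$.

We now turn to unitary evolution. Consider oscillators with $M_{pqr}=M\delta_{p,q+r}$ and real $M\neq0$:

$$H=H_0+MV,\qquad V=J+J^\dagger,\qquad J=\sum_{q,r\ge1}a_{q+r}^\dagger a_qa_r. \tag{3}$$

This Hamiltonian has the same master equation as the one with all $M_{pqr}$ equal. It is also the weak-coupling limit of the latter on the time scale $1/M$ (End Matter).

We start from $n$ quanta in oscillator $m$ and none elsewhere, so that $E=mn$. We assume $N\ge E$, and the end of the ladder then plays no role. Figure 3 of Ref. [1] has $m=n=10$ and $N=E=100$. An overline denotes the infinite-time average of an expectation value.

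**Result 2.** *Start from a single quantum in oscillator $E$. As $E\to\infty$, uniformly for $1\le k\le E/\ln E$,*

$$\bar n_k=\frac{E}{(k^2-\frac14)\ln E}\,[1+o(1)]. \tag{4}$$

*The time-averaged ground-state population of the lowest oscillator tends to $1/2$.*

The master equation gives instead $\nu_k=1/(e^{k/T}-1)$, and a ground-state population $1-e^{-\beta}\to0$. Equation (4) contains no temperature: it places equal energy in each octave of the ladder. Its origin is that the state remains in a subspace of dimension $E$, in which $V$ is tridiagonal with elements

$$b_s=\sqrt{s(s+1)(E-s)}. \tag{5}$$

Here $s$ is the value of the total number of quanta $Q=\sum_k\hat n_k$. Equation (5) is a block of the Tavis–Cummings model, whose WKB eigenstates are known [6]. Section I of the Supplemental Material supplies the error bounds needed for Eq. (4).

Other initial states are constrained by conserved operators $C_2,C_3,\dots$, which we construct in the End Matter. The first is

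$$C_2=\sum_kk^2\hat n_k+\sum_{p+q=p'+q'}\min(p,q,p',q')\,a_p^\dagger a_q^\dagger a_{p'}a_{q'}, \tag{6}$$

and $C_3$ contains at most three-body terms.

These charges have close predecessors. The classical counterpart of Eq. (3) is related to the quadratic Szegő equation, whose Lax structure was found by Thirouin [7] following Gérard and Grellier [8]. De Clerck and Evnin [9,10] studied $C_2$, under the name $H_{\min}$, as a charge of the quantum cubic Szegő model, together with a quantum Lax pair and higher charges. The conservation of $C_2$ under Eq. (3) can be deduced from their commutation relations, and the subspace behind Eq. (5) is spanned by their top eigenvectors. We give an independent proof of the conservation laws, but claim as new only their consequences for the dynamics.

**Result 3.** *(a) For all $m,n$ and at all times,*

$$\langle C_2\rangle=E(m+n-1),\qquad \langle C_3\rangle-\frac{\langle C_2\rangle^2}{E}=E(m-1)(n-1)<E^2. \tag{7}$$

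*In the Gibbs state of mean energy $E\to\infty$,*

$$\langle C_2\rangle\simeq6\zeta(3)T^3\approx3.42\,E^{3/2},\qquad \langle C_3\rangle-\frac{\langle C_2\rangle^2}{E}\ge[2.7-o(1)]\,E^2. \tag{8}$$

*Hence, for no choice of $m$ and $n$ do both $\langle C_2\rangle$ and $\langle C_3\rangle$ agree with their thermal values to leading order.*

*(b) Let $\min(m,n)\le E^{1/4}$, with $E$ large. Then some oscillator $k\le\sqrt E$ has either a mean occupation $\bar n_k$ smaller than thermal by a factor of at least $c\ln E$, or an rms occupation $(\overline{n_k^2})^{1/2}$ larger than thermal by a factor of at least $cE^{1/8}/\ln E$. Here $c>0$ is a constant.*

For $m=n\gg1$, for example, $\langle C_2\rangle$ stays at about $2E^{3/2}$, whereas the Gibbs state predicted by the master equation has $3.42E^{3/2}$. Part (b) shows that for a wide range of initial states the failure is visible in the density matrix of a single oscillator.

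*Possible experimental realization:* Suppose that equidistant modes share one cubic element with flux $\sum_k\Lambda_k(a_k+a_k^\dagger)$. Then $M_{pqr}\propto\Lambda_p\Lambda_q\Lambda_r$, and Eq. (3) corresponds to equal $\Lambda_k$. Four modes suffice for a test. Prepare one quantum in mode 4, measure all occupations after a delay, and keep the runs with two quanta. Under Eq. (3), the pairs $(1,3)$ and $(2,2)$ occur in the ratio $2:1$ at every delay (Section I). A Gibbs state gives $1:1$.

*Discussion:* The master equation thermalizes for every choice of non-vanishing couplings. It keeps only $|M_{pqr}|^2$, however, and so omits the interference between different sequences of splittings and mergers. For equal couplings this interference produces conservation laws and replaces the Bose–Einstein distribution by Eq. (4). Non-vanishing resonant couplings are therefore sufficient for thermalization of the master equation, but not of the isolated system. Resonant ladders with the different, acoustic couplings $M_{pqr}\propto\sqrt{pqr}$ were studied in Refs. [11,12].

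Results 2 and 3 concern oscillators with equal couplings. They do not exclude unitary thermalization for generic couplings or for two-level qubits. If nonresonant terms are kept, we control the dynamics for $t\ll1/M^2$, but not beyond. For $\min(m,n)>E^{1/4}$ we have shown that few-body moments are nonthermal, and the single-oscillator populations remain undetermined.

## End matter

*Convergence of the master equation:* The mean occupations obey $\dot\nu_j=U_j\tilde\nu_j-D_j\nu_j$, that is,

$$\dot\nu_j=\sum_{k+l\le N}w_{kl}(B_{kl}-A_{kl})(\delta_{j,k+l}-\delta_{jk}-\delta_{jl}), \tag{9}$$

with $A_{kl}=\nu_{k+l}\tilde\nu_k\tilde\nu_l$ and $B_{kl}=\tilde\nu_{k+l}\nu_k\nu_l$. Since $U_j,D_j\ge0$, the flow preserves the compact set of allowed occupations with energy $E$.

We first show that all $\nu_j$ and $\tilde\nu_j$ are positive at every $t>0$. Call element $j$ empty if $\nu_j=0$, full if $\tilde\nu_j=0$, and interior otherwise. An element that is empty or full at $t>0$ is at an extremum, so $\dot\nu_j=0$. This gives $U_j=0$ or $D_j=0$, respectively. Every triad $(k,l,k+l)$ containing this element then has $A_{kl}=B_{kl}=0$.

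Apply this to the triad $(1,k,k+1)$, assuming that elements $1$ and $k$ are of the same type:

- If both are empty, $A_{1k}=0$ makes $k+1$ empty.
- If both are full, $B_{1k}=0$ makes $k+1$ full.
- If both are interior, so is $k+1$, since otherwise $\nu_{k+1}=\tilde\nu_{k+1}=0$.

By induction all elements are of one type. The condition on $E$ forces them to be interior.

The rest of the argument for $\nu_j$ is the usual entropy method, as in Ref. [5]. Let $S=\sum_j(\pm\tilde\nu_j\ln\tilde\nu_j-\nu_j\ln\nu_j)$ and $\varphi_j=\partial S/\partial\nu_j=\ln(\tilde\nu_j/\nu_j)$. Then

$$\dot S=\sum_{k+l\le N}w_{kl}(B_{kl}-A_{kl})\ln(B_{kl}/A_{kl})\ge0.$$

Equality requires $\varphi_{k+l}=\varphi_k+\varphi_l$, that is, $\varphi_j=\beta j$. The continuous function $S$ is constant on the limit set of a trajectory. A solution starting in that set becomes interior and has $\dot S=0$, so it sits at the Gibbs point. This point is the unique maximum of the strictly concave $S$ at energy $E$, so the trajectory converges to it.

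Linearizing there gives $\nu_j\tilde\nu_j\,\delta\dot\varphi_j=-(\mathcal K\,\delta\varphi)_j$. The symmetric matrix $\mathcal K$ has the quadratic form $\sum w_{kl}A_{kl}(\delta\varphi_{k+l}-\delta\varphi_k-\delta\varphi_l)^2$. Its only zero mode is $\delta\varphi_j\propto j$, which is removed by the energy constraint $\sum_jj\nu_j\tilde\nu_j\delta\varphi_j=0$. Convergence is therefore exponential. Since $U_j+D_j$ has a positive limit, this completes the proof for qubits.

For an oscillator, drop the index $j$. Put $\eta=\exp[-\int_0^t(D-U)dt']$ and $\mu=\nu(t)-\eta\nu(0)$. The level number is a linear birth–death process with immigration. Substitution shows that $\mathcal G(z,t)=\sum_n\rho_{nn}z^n$ is

$$\mathcal G(z,t)=\frac{1}{1+\mu(1-z)}\;\mathcal G\!\left(1-\frac{\eta(1-z)}{1+\mu(1-z)},\,0\right).$$

The first factor is a thermal distribution of mean $\mu$. The second counts the descendants of the initial quanta [13], whose mean number is $\eta\nu(0)$. The populations thus differ from that thermal distribution by at most $\eta\nu(0)$ in total variation. In equilibrium $D-U=U/\nu>0$, so $\eta$ decays exponentially. This proves Result 1.

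*Conserved quantities:* Arrange $E$ labeled points into an unordered collection $F$ of directed chains. A chain of length $k$ represents a quantum in oscillator $k$. To a state of energy $E$ assign the function

$$\Psi(F)=\frac{1}{\sqrt{E!}}\,\langle0|\prod_{\rm chains}a_{\rm length}|\psi\rangle .$$

There are $E!/\prod_kn_k!$ collections with occupations $\{n_k\}$. This is therefore a unitary map onto the symmetric functions, meaning those that depend only on the chain lengths.

Since $[a_p,J]=\sum_{q+r=p}a_qa_r$, the value $(J\Psi)(F)$ is the sum of $\Psi$ over all ways of cutting one link of $F$. The adjoint $J^\dagger$ sums over all ways of joining the end of one chain to the start of another. We use these rules for all functions of $F$. On symmetric functions, $a_p^\dagger a_q^\dagger a_{p'}a_{q'}$ sums over ordered pairs of distinct chains of lengths $p,q$ and replaces these lengths by $p',q'$.

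Mark one point $x$. For each point $y$ define an involution $\sigma_y$ as follows, with capital letters denoting possibly empty segments:

- If $y$ is in another chain, exchange the tails: $(AxB,\;A'yB')\to(AxB',\;A'yB)$.
- If $y$ precedes $x$ in its chain, $AyBxC\to AyCxB$.
- If $y=x$, or $y$ follows $x$ in its chain, do nothing.

The operator $(X\Psi)(F)=\sum_y\Psi(\sigma_yF)$ is Hermitian. We claim that

$$[X,V]=0 \tag{10}$$

on functions that are invariant under relabeling the unmarked points. By Hermiticity it suffices to show that $X$ commutes with cutting.

Name each link by its second point. If $y$ lies outside the marked chain, $\sigma_y$ commutes with every cut. If $y$ lies inside it, $\sigma_y$ commutes with cuts of the other chains. It remains to treat the marked chain alone, with $i$ points before $x$ and $j$ points after it.

One cut and one $\sigma_y$ produce a marked chain $(i',j')$ and a detached chain of length $r=i+j-i'-j'\ge1$. We count the ways of reaching this outcome, writing $[\cdot]$ for 1 if the condition holds and 0 otherwise. If the cut comes first, the counts are:

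| | $y=x$ or after $x$ | $y$ before $x$ | $y$ in the detached chain |
|---|---|---|---|
| cut before $x$ | $(j+1)[j'=j]$ | $[j'+r<i]$ | $[r>j]$ |
| cut after $x$ | $(j'+1)[i'=i]$ | $[j'<i]\,[r\le j]$ | $(j-j')[i'=i]$ |

Since $r>j$ implies $j'<i$, their sum is

$$(j+1)\big([j'=j]+[i'=i]\big)+[j'<i]+[j'+r<i]. \tag{11}$$

If $\sigma_y$ comes first, the $j+1$ trivial moves give the first term of Eq. (11). The remaining moves produce $(i+j-b,\,b)$ with $0\le b<i$. A subsequent cut before $x$ gives the second term, and a cut after $x$ gives the third. This proves Eq. (10).

It follows that the operators defined by

$$\langle\psi|C_{k+1}|\psi\rangle=E\,\langle\Psi,X^k\Psi\rangle \tag{12}$$

are conserved. Since $X^2$ involves at most three chains, $C_3$ is at most a three-body operator. The factor $E$ amounts to summing over the position of the mark. For $C_2$, moves within a chain leave a symmetric $\Psi$ unchanged and give $\sum_kk^2\hat n_k$. Two chains of lengths $p,q$ are turned into $p',q'$ by $\min(p,q,p',q')$ choices of $(x,y)$. This yields Eq. (6).

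*Nonresonant terms:* Let $M_{pqr}=M$ for all triples, and truncate each oscillator at a level of at least $E$. Then $H=H_0+M(V+W)$, where $W$ has no matrix elements within an eigenspace of $H_0$. Hence $W=i[H_0,Y]$ for a finite matrix $Y$. Duhamel's formula and one integration by parts give

$$\big\|e^{-iHt}-e^{-i(H_0+MV)t}\big\|\le c'|M|\,(1+|Mt|),$$

with $c'$ depending only on $N$ and the truncation. As $M\to0$ at fixed $E$, averages over $0<t<t_1$ with $1/|M|\ll t_1\ll1/M^2$ therefore converge to the infinite-time averages under Eq. (3).

## Supplemental Material

### I. Long-time distribution of a single quantum

Let $\mathbf 1_s$ be the indicator function of the collections with $s$ chains. Counting links and possible joins gives

$$J\mathbf 1_{s+1}=(E-s)\mathbf 1_s,\qquad J^\dagger\mathbf 1_s=s(s+1)\mathbf 1_{s+1}.$$

The normalized states $|s\rangle$, $s=1,\dots,E$, thus span an invariant subspace with matrix elements (5). The initial state is $|1\rangle$.

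In $|s\rangle$ the occupations $\{n_k\}$ have probability proportional to $1/\prod_kn_k!$. The frequencies are therefore the parts of a uniformly random composition of $E$ into $s$ parts. For $E=4$ and $s=2$ this is the $2:1$ ratio of the main text. For $k\le E/2$, the mean of $\hat n_k$ is

$$f_k(s)=\frac{s(s-1)}{E-k}\prod_{l=0}^{k-2}\frac{E-s-l}{E-1-l}\le C\,\frac{s^2}{E}\,e^{-ks/E}. \tag{S1}$$

Below, $C$ denotes absolute constants.

The tridiagonal matrix has simple eigenvalues $\lambda$ and real normalized eigenvectors $u$. Since $\hat n_k$ commutes with $Q$,

$$\bar n_k=\sum_\lambda u_1^2\sum_su_s^2f_k(s). \tag{S2}$$

Set $K=(\ln E)^{3/4}$ and $L=\lceil(\ln E)^{7/8}\rceil$. Because $\sum_\lambda u_1^2\lambda^2=b_1^2<2E$, the eigenvalues with $|\lambda|>K\sqrt E$ carry a weight below $2/K^2=o(1/\ln E)$. As $f_k\le CE/k^2$, they do not affect Eq. (4). The following estimates are uniform over the remaining eigenvalues.

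Define $p_s=u_s^2+u_{s+1}^2$ and the Turán-type determinant

$$R_s=b_s^2p_s-\lambda b_su_su_{s+1}.$$

The recurrence $b_su_{s+1}+b_{s-1}u_{s-1}=\lambda u_s$ gives

$$R_s-R_{s-1}=\Delta_su_s^2,\qquad \Delta_s=b_s^2-b_{s-1}^2=s(2E+1-3s), \tag{S3}$$

with $R_0=R_E=0$.

For $\ell_s=\min(s,E-s)\ge L$ we have

$$\frac{|\lambda|}{b_s}=O(K/\ell_s),\qquad\frac{\Delta_s}{b_s^2}=O(1/\ell_s),\qquad\frac{\Delta_{s+1}-\Delta_s}{b_s^2}=O(1/\ell_s^2).$$

Thus $R_s=b_s^2p_s[1+O(K/\ell_s)]>0$, and $R_{s\pm1}=R_s[1+O(1/\ell_s)]$. Two steps of Eq. (S3) give

$$\ln\frac{R_{s+1}}{R_{s-1}}=\frac{\Delta_s}{b_s^2}+O(K/\ell_s^2)=\ln\frac{b_{s+1}}{b_{s-1}}+O(K/\ell_s^2).$$

The errors sum to $O(K/L)=o(1)$. Hence, for some $Z>0$ independent of $s$,

$$p_s=[1+o(1)]\,Z/b_s,\qquad L\le s\le E-L.$$

At the edges, $\Delta_s\ge sE$ for $s\le L$, and $-\Delta_s\ge E^2/2$ for $s>E-L$. Summing Eq. (S3) from either end gives

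$$\sum_{s\le L}s\,u_s^2\le\frac{CZL}{\sqrt E},\qquad\sum_{s>E-L}u_s^2\le\frac{CZ\sqrt L}{E}. \tag{S4}$$

Since $\sum_{s=L}^{E-L}1/b_s\simeq\ln E/\sqrt E$ and $L=o(\ln E)$, normalization fixes $Z\simeq2\sqrt E/\ln E$. With $\xi=s/E$,

$$p_s=\frac{2+o(1)}{s\sqrt{1-\xi}\,\ln E},\qquad L\le s\le E-L. \tag{S5}$$

Now fix $\epsilon>0$ and consider the window $\epsilon\le k\xi\le1/\epsilon$, $\xi\le1-\epsilon$. For $k\le E/\ln E$ and large $E$, it lies inside $[L,E-L]$. In the window, Eq. (S1) gives $f_k(s)=[1+o(1)]E\xi^2(1-\xi)^{k-1}$ uniformly. In particular $f_k(s+1)/f_k(s)\to1$, so $u_s^2$ can be replaced by $p_s/2$ in Eq. (S2).

By $u_s^2\le p_s$ and Eq. (S1), the rest of $[L,E-L]$ contributes at most

$$\frac{CE}{\ln E}\int\xi(1-\xi)^{-1/2}e^{-k\xi}\,d\xi,$$

where the integral runs over the complement of the window. This is $E/(k^2\ln E)$ times a quantity that vanishes with $\epsilon$, uniformly in $k$. By Eq. (S4), the two edges contribute $O(L^2/(E\ln E))$ and $O(\sqrt{LE}/(k^2\ln E))$, which are both negligible. Letting $E\to\infty$ and then $\epsilon\to0$,

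$$\bar n_k\simeq\frac{E}{\ln E}\int_0^1\xi(1-\xi)^{k-3/2}\,d\xi=\frac{E}{(k^2-\frac14)\ln E}.$$

Finally, Eqs. (S4) and (S5) show that the weight of $s\le E^\alpha$ tends to $\alpha$ for $0<\alpha<1$. For $s\le E^{1/2-\epsilon}$, the lowest oscillator is occupied with probability at most $f_1(s)\to0$. For $s\ge E^{1/2+\epsilon}$, it is empty with probability at most $[1-s/(E-1)]^{s-1}\to0$. Its ground-state population therefore tends to $1/2$, which completes Result 2.

### II. Charges of the initial and thermal states

A Fock state corresponds to a function $\Psi$ that is constant on the class $\mathcal C$ of collections with the given lengths, and zero elsewhere. For $F'\notin\mathcal C$, let $N(F')$ count the points $y$ with $\sigma_yF'\in\mathcal C$. Since each $\sigma_y$ is an involution, the part of $X\Psi$ outside $\mathcal C$ has squared norm

$$\frac1{|\mathcal C|}\sum_{F'\notin\mathcal C}N(F')^2=\frac1{|\mathcal C|}\sum_{F\in\mathcal C}\;\sum_{y:\,\sigma_yF\notin\mathcal C}N(\sigma_yF). \tag{S6}$$

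Consider $n$ chains of length $m$. The class is preserved by the $m$ points of the marked chain and by one point in each other chain. On $\mathcal C$ we thus have $X\Psi=\Lambda\Psi$, with $\Lambda=m+n-1$. Each of the other $(m-1)(n-1)$ moves can be undone in exactly one way. Hence

$$\langle\Psi,X\Psi\rangle=\Lambda,\qquad\|(X-\Lambda)\Psi\|^2=(m-1)(n-1). \tag{S7}$$

Both quantities are conserved by Eq. (10), which proves Eq. (7).

In the Gibbs state, Wick's theorem gives

$$\langle C_2\rangle=\sum_kk^2\nu_k+2\sum_l\Big(\sum_{k\ge l}\nu_k\Big)^2\simeq T^3\Big[2\zeta(3)+2\int_0^\infty g(z)^2dz\Big],$$

where $g(z)=-\ln(1-e^{-z})$. The integral equals $2\zeta(3)$, giving the first part of Eq. (8).

The Gibbs state is a mixture of Fock states. By the Cauchy–Schwarz inequality, the parts of $X\Psi$ inside their own classes contribute at least $\langle C_2\rangle^2/E$ to $\langle C_3\rangle$.

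For the remaining parts, suppose that a move changes the lengths $p,q$ into $p',q'$ with $q'\notin\{p,q\}$, where $q'$ is the unmarked chain. Any of the $n_{q'}+1$ unmarked chains of length $q'$ can restore the original lengths. Insert this bound in Eq. (S6), and use $\langle\hat n_p(\hat n_q-\delta_{pq})\rangle\ge\nu_p\nu_q$ and the independence of different modes. This gives

$$\langle C_3\rangle-\frac{\langle C_2\rangle^2}{E}\ge\sum_{\substack{p+q=p'+q'\\q'\notin\{p,q\}}}\min(p,q,p',q')\,\nu_p\nu_q(1+\nu_{q'}).$$

The weighted sum is an unweighted sum over the head and tail lengths of the two chains. In units of $T$, let $z$ be the tail length of $x$ and $z'$ the head length of $y$, so that $q'\simeq T(z+z')$. Integrating over the other two lengths and using Fatou's lemma, the right side is at least

$$[1-o(1)]\,T^4\int_0^\infty\!\!\int_0^\infty g(z)g(z')\Big(1+\frac1{e^{z+z'}-1}\Big)dz\,dz'=[1-o(1)]\,T^4\Big[\frac{\pi^4}{36}+\sum_{l\ge1}\frac{h_l^2}{l^2}\Big].$$

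Here $h_l=1+\frac12+\dots+\frac1l$, and the last series equals $17\pi^4/360$ [14]. Since $T^4\pi^4/36\simeq E^2$, Eq. (8) follows.

If $\langle C_2\rangle$ of the initial state is thermal to leading order, its $\langle C_3\rangle$ is of order $E^2$ and lies at least $[1.7-o(1)]E^2$ below the thermal value. This proves Result 3(a).

### III. Nonthermal occupations from a virial identity

Let $G=\sum_{p+q=p'+q'}a_p^\dagger a_q^\dagger a_{p'}a_{q'}$. Its terms with $p'=q$ sum to $Q(Q-1)$. Its terms with $p'<q$ and with $p'>q$ are equal after relabeling, so each group sums to $G_1=[G-Q(Q-1)]/2$. Collecting single and double contractions,

$$[J,J^\dagger]=4G_1-G+2(E-Q)=G-2Q^2+2E.$$

Let $P$ project onto the collections in which $x$ is the first point of its chain. Then $E\|P\Psi\|^2=\langle Q\rangle$. For such a mark, exchanging tails with a chain of length $q$ produces each length $p'=1,\dots,q$ exactly once. Therefore

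$$E\langle P\Psi,X\Psi\rangle=\langle E+G_1+Q(Q-1)\rangle,$$

and combining the last two equations,

$$\langle[J,J^\dagger]\rangle=2E\langle P\Psi,X\Psi\rangle-\langle Q(3Q-1)\rangle.$$

The left side has zero time average, because $2[J,J^\dagger]=[V,J^\dagger-J]$. Equation (S7) and the Cauchy–Schwarz inequality give, at all times,

$$E\langle P\Psi,X\Psi\rangle\ge\Lambda\langle Q\rangle-E\langle Q\rangle^{1/2}.$$

Averaging over time and using the concavity of the square root,

$$3\,\overline{Q^2}\ge2\Lambda\,\overline Q-2E\,\overline Q^{\,1/2}. \tag{S8}$$

If $\min(m,n)\le E^{1/4}$, then $\Lambda\ge E^{3/4}$. Either $\overline Q<4\sqrt E$, or Eq. (S8) gives $\overline{Q^2}\ge\Lambda\overline Q/3>E^{5/4}$. The oscillators with $k>\sqrt E$ hold at most $\sqrt E$ quanta in total. Using Minkowski's inequality in the second case, we obtain

$$\sum_{k\le\sqrt E}\bar n_k<4\sqrt E\qquad\text{or}\qquad\sum_{k\le\sqrt E}\big(\overline{n_k^2}\big)^{1/2}\ge E^{5/8}-\sqrt E.$$

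In the Gibbs state both sums are of order $\sqrt E\ln E$. Comparing the sums term by term proves Result 3(b).
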